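\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\un}{{\mathbf 1}}

\begin{document}

\title{Cumulants, half-shuffles and a group-like idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard and Patras showed that the double tensor algebra is an unshuffle bialgebra, that a linear half-shuffle equation puts its characters in bijection with its infinitesimal characters, and that this bijection takes moments to free cumulants.

We give a short proof of these results by treating the bar of the double tensor algebra as an idempotent $p$. The coproduct is then generated by $a\mapsto a\otimes p+1\otimes a$ and $p\mapsto p\otimes p$, and the axioms reduce to a check on one letter. The solution of the half-shuffle equation is a sum over all set partitions, from which an infinitesimal character removes the crossing ones. Setting $p=1$ in the same proof gives classical cumulants.
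\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sect:intro}

Free cumulants are due to R.~Speicher \cite{Speicher}, who designed them as a combinatorial tool for D.~Voiculescu's free probability. Let $A$ be a unital algebra and $\phi$ a unital linear form on $A$. The free cumulants of $(A,\phi)$ are obtained by expanding the moments of $\phi$ over non-crossing partitions, just as classical cumulants are obtained by expanding them over all set partitions \cite{NS,Speed}.

K.~Ebrahimi-Fard and F.~Patras \cite{EFP} recast this relation as a linear equation, $\Phi=e+\kappa\prec\Phi$, between forms on the double tensor algebra $H$ over $A$. Their main result has three parts: $H$ is an unshuffle Hopf algebra; the equation defines a bijection between characters $\Phi$ and infinitesimal characters $\kappa$; and when $\Phi$ is given by the moments, $\kappa$ is given by the free cumulants. The same equation on the tensor algebra yields classical cumulants.

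Each part has its own argument in \cite{EFP}. The axioms are obtained by comparing sums over nested subsets and their relative connected components. The bijection uses an inversion formula in shuffle algebras, a proof that the resulting form is infinitesimal, and an induction for multiplicativity. The cumulants are identified by a further induction, based on a recursive decomposition of non-crossing partitions. The classical case is treated separately. Later derivations pass through a Hopf algebra of non-crossing partitions \cite{EFPsplit} or through operads of partitions \cite{EFKP}. The translation into non-commutative power series in \cite{EFPTZ} takes the unshuffle structure from \cite{EFP}.

The aim of this note is to derive all of these statements from two formulas,
$$
	\delta(a)=a\otimes p+1\otimes a,\qquad \delta(p)=p\otimes p,
$$
where $a\in A$ and $p$ is an idempotent standing for the bar in $H$. The three unshuffle axioms correspond to the three terms in the iterated coproduct of a letter (Theorem~\ref{thm:hopf}). The bijection and the free cumulants are read off together from one explicit expansion (Theorem~\ref{thm:main}). This step needs no shuffle identity, no inversion formula and no recursive decomposition of non-crossing partitions. The classical case is the specialization $p=1$ (Theorem~\ref{thm:classical}). Apart from the definitions, nothing from \cite{EFP} is used. We do not discuss the two complements given there, namely the cluster property and the application of the pre-Lie Magnus formula.

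Adjoining a group-like idempotent is an established device in quantum probability. It goes back to R.~Lenczewski \cite{Len}, and U.~Franz \cite{Franz} used coproducts of the above shape to reduce monotone independence to tensor independence. What we add, and have not found in the literature, is that $H$ with its half-coproducts is a corner of this bialgebra, together with the proof that results. Two other ingredients are familiar: listing a set partition by repeatedly removing the block of the smallest element, and describing non-crossing partitions by the nesting of their blocks. The fact that erasing bars is a morphism of unshuffle bialgebras, which here is the substitution $p=1$, appears in the work of X.~Gao and J.~Li \cite{GL}.

\medskip

Throughout, $k$ is a field, of any characteristic unless stated otherwise, and $A$ is a nonzero unital associative $k$-algebra. We write $I$ for identity maps and $[n]$ for $\{1,\ldots,n\}$.

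%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Unshuffle bialgebras}
\label{sect:defs}

We first recall the definitions of \cite{EFP}. The axioms originate in the work of L.~Foissy \cite{Foissy}.

\begin{defn}
Let $H=k\un\oplus H^+$ be a bialgebra, where $H^+$ is the kernel of the counit $e$. Suppose that $\Delta=\Delta^+_\prec+\Delta^+_\succ$ on $H^+$, and that
$$
	\Delta_\prec(x):=\Delta^+_\prec(x)-x\otimes\un,\qquad
	\Delta_\succ(x):=\Delta^+_\succ(x)-\un\otimes x
$$
lie in $H^+\otimes H^+$. Put $\bar\Delta:=\Delta_\prec+\Delta_\succ$. Then $H$ is an \emph{unshuffle bialgebra} if
\begin{equation}\label{axioms}
\begin{aligned}
	(\Delta_\prec\otimes I)\Delta_\prec&=(I\otimes\bar\Delta)\Delta_\prec,\\
	(\Delta_\succ\otimes I)\Delta_\prec&=(I\otimes\Delta_\prec)\Delta_\succ,\\
	(\bar\Delta\otimes I)\Delta_\succ&=(I\otimes\Delta_\succ)\Delta_\succ,
\end{aligned}
\end{equation}
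and if, for $x,x'\in H^+$,
\begin{equation}\label{compat}
	\Delta^+_\prec(xx')=\Delta^+_\prec(x)\Delta(x'),\qquad
	\Delta^+_\succ(xx')=\Delta^+_\succ(x)\Delta(x').
\end{equation}
\end{defn}

Let $T(A):=\bigoplus_{n>0}A^{\otimes n}$ and $\overline T(A):=k\oplus T(A)$. Elements of $A$ are called letters, and pure tensors are written as words $a_1\cdots a_n$. The product of $A$ is written $\cdot_A$. From now on $H:=\overline T(T(A))$. It is spanned by $\un$ and the products $w_1|\cdots|w_m$ of nonempty words, and is graded by the number of letters. The map $e$ is the projection on degree zero.

For $S\subseteq[n]$, let $a_S$ be the subword of $a_1\cdots a_n$ indexed by $S$, and let $J_1<\cdots<J_l$ be the maximal intervals of $[n]-S$. With empty products read as $\un$, set
\begin{equation}\label{coprod}
	\Delta(a_1\cdots a_n):=\sum_{S\subseteq[n]}a_S\otimes a_{J_1}|\cdots|a_{J_l}.
\end{equation}
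The terms with $1\in S$ make up $\Delta^+_\prec(a_1\cdots a_n)$, and the others make up $\Delta^+_\succ(a_1\cdots a_n)$. The map $\Delta$ is extended to $H$ as a unital algebra morphism, and its two halves are extended to $H^+$ by \eqref{compat}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Turning the bar into an idempotent}
\label{sect:idem}

Let $B:=\overline T(A\oplus kp)/(p^2-p)$, with unit $1$. Define algebra morphisms $\delta:B\to B\otimes B$ and $e:B\to k$ by
$$
	\delta(a)=a\otimes p+1\otimes a,\quad \delta(p)=p\otimes p,\qquad e(a)=0,\quad e(p)=1.
$$
Both respect $p^2=p$. The morphisms $(\delta\otimes I)\delta$ and $(I\otimes\delta)\delta$ are equal, since both send $p$ to $p\otimes p\otimes p$ and $a$ to
$$
	a\otimes p\otimes p+1\otimes a\otimes p+1\otimes 1\otimes a.
$$
The counit identities also hold on generators, so $B$ is a bialgebra. Its corner $pBp$ is therefore a bialgebra with unit $p$.

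By a \emph{string} we mean a product of letters and $p$'s that begins and ends with $p$. Number the letters of a string $x$ from $1$ to $n$. For $S\subseteq[n]$, let $x_S$ be $x$ with the letters outside $S$ deleted, and let $x/S$ be $x$ with each letter in $S$ replaced by $p$. Multiply out $\delta(x)$, and call $S$ the set of letters that contribute $a\otimes p$. This gives
\begin{equation}\label{expand}
	\delta(x)=\sum_{S\subseteq[n]}x_S\otimes x/S .
\end{equation}
For instance, $x=pa_1a_2a_3p$ and $S=\{2\}$ give the term $pa_2p\otimes pa_1pa_3p$.

\begin{lem}\label{lem:corner}
The map $\un\mapsto p$, $w_1|\cdots|w_m\mapsto pw_1p\cdots pw_mp$ identifies the algebra $H$ with $pBp$, and $\Delta$ with $\delta$. The maps $\Delta^+_\prec$ and $\Delta^+_\succ$ are the parts of \eqref{expand} with $1\in S$ and $1\notin S$. That is, for $a\in A$ and $y\in Bp$,
\begin{equation}\label{halves}
	\Delta^+_\prec(pay)=(pa\otimes p)\,\delta(y),\qquad
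	\Delta^+_\succ(pay)=(p\otimes pa)\,\delta(y).
\end{equation}
\end{lem}

\begin{proof}
Fix a basis of $A$. The monomials in this basis and $p$, with no two consecutive $p$'s, form a basis of $B$. Those that begin and end with $p$ are the images of the standard basis of $H$. The map is thus bijective, and it is multiplicative because $p^2=p$. For $x=pa_1\cdots a_np$ we have $x_S=pa_Sp$ and $x/S=pa_{J_1}p\cdots pa_{J_l}p$, so \eqref{expand} is \eqref{coprod} term by term. The claims therefore hold on words, and they extend to products by multiplicativity and \eqref{compat}.
\end{proof}

We use this identification from now on.

\begin{thm}\label{thm:hopf}
The algebra $H$ is a connected graded Hopf algebra and an unshuffle bialgebra. It is neither commutative nor cocommutative.
\end{thm}

\begin{proof}
By the lemma, $H$ is a graded bialgebra with $kp$ in degree zero. Like any connected graded bialgebra, it has an antipode. The relations \eqref{compat} hold by definition. The elements $pay$ of \eqref{halves} span $H^+$. Put $Y:=(\delta\otimes I)\delta(y)=(I\otimes\delta)\delta(y)$. As $\delta(y)\in Bp\otimes Bp$, we can apply \eqref{halves} twice:
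\begin{alignat*}{2}
	(\Delta^+_\prec\otimes I)\Delta^+_\prec(pay)&=(pa\otimes p\otimes p)\,Y&&=(I\otimes\Delta)\Delta^+_\prec(pay),\\
	(\Delta^+_\succ\otimes I)\Delta^+_\prec(pay)&=(p\otimes pa\otimes p)\,Y&&=(I\otimes\Delta^+_\prec)\Delta^+_\succ(pay),\\
	(\Delta\otimes I)\Delta^+_\succ(pay)&=(p\otimes p\otimes pa)\,Y&&=(I\otimes\Delta^+_\succ)\Delta^+_\succ(pay).
\end{alignat*}
Discarding the terms with a tensor factor of degree zero turns $\Delta,\Delta^+_\prec,\Delta^+_\succ$ into $\bar\Delta,\Delta_\prec,\Delta_\succ$, and these three lines into \eqref{axioms}. Finally, for $a\neq0$ we have $a|aa\neq aa|a$, and $\Delta(aaa)$ contains $a\otimes a|a$ but not $a|a\otimes a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Half-convolution and set partitions}
\label{sect:conv}

Let $\kappa$ and $\Phi$ be linear forms on $H$, with $\kappa(\un)=0$. Their left half-convolution $\kappa\prec\Phi$ equals $(\kappa\otimes\Phi)\Delta^+_\prec$ on $H^+$ and vanishes on $\un$. By Lemma~\ref{lem:corner}, the fixed point equation $\Phi=e+\kappa\prec\Phi$ says that $\Phi(p)=1$ and that
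\begin{equation}\label{rec}
	\Phi(x)=\sum_{1\in S\subseteq[n]}\kappa(x_S)\,\Phi(x/S)
\end{equation}
for every string $x$ with $n\geq1$ letters. Since $x/S$ has fewer letters than $x$, there is exactly one solution $\Phi$. It is the time-ordered exponential
$$
	\exp^\prec(\kappa)=e+\kappa+\kappa\prec\kappa+\kappa\prec(\kappa\prec\kappa)+\cdots .
$$

Let $\Pi(n)$ be the set of partitions $\pi=\{P_1,\ldots,P_r\}$ of $[n]$. Blocks are always listed by increasing minima, which gives a meaning to ``earlier'' and ``later'' blocks. Define $x_{\pi,j}$ to be the string obtained from $x$ by \emph{keeping the letters of $P_j$, replacing those of earlier blocks by $p$, and deleting those of later blocks}.

\begin{prop}\label{prop:sum}
For every linear form $\kappa$ with $\kappa(\un)=0$ and every string $x$ with $n\geq 1$ letters,
\begin{equation}\label{sum}
	\exp^\prec(\kappa)(x)=\sum_{\pi\in\Pi(n)}\ \prod_{j=1}^{|\pi|}\kappa(x_{\pi,j}).
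\end{equation}
\end{prop}

\begin{proof}
Iterate \eqref{rec} until no letter is left, keeping the original numbering of the letters. At step $j$ one chooses a set $P_j$ of remaining letters that contains the first remaining letter. The letters chosen before have become $p$'s, so this step contributes the factor $\kappa(x_{\pi,j})$. The sequences of choices are exactly the partitions of $[n]$ listed by increasing minima.
\end{proof}

As an illustration, take $x=pa_1a_2a_3a_4p$. The partition $\{14,23\}$ contributes $\kappa(a_1a_4)\kappa(a_2a_3)$. The partition $\{13,24\}$ contributes $\kappa(a_1a_3)\kappa(a_2|a_4)$, because $a_3$ has left a $p$ between $a_2$ and $a_4$. Among the fifteen partitions of $[4]$, it is the only one that produces a bar.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Free cumulants from infinitesimal characters}
\label{sect:free}

A \emph{character} of $H$ is a unital multiplicative linear form. An \emph{infinitesimal character} is a linear form that vanishes on $\un$ and on all $w_1|\cdots|w_m$ with $m\geq2$. A form of either kind is determined by its restriction to $T(A)$, which is arbitrary. The \emph{moment character} of a unital linear form $\phi$ on $A$ is the character with $\Phi(a_1\cdots a_n)=\phi(a_1\cdot_A\cdots\cdot_Aa_n)$.

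A crossing in a partition is a quadruple $u<v<u'<v'$ with $u,u'$ in one block and $v,v'$ in another. Let $NC(n)$ be the set of partitions of $[n]$ without crossings. For a linear form $\mu$ on $T(A)$, put $\mu^\pi(a_1\cdots a_n):=\prod_{P\in\pi}\mu(a_P)$. The \emph{free cumulants} of $(A,\phi)$ are the values of the linear form $R$ on $T(A)$ defined by
$$
	\phi(a_1\cdot_A\cdots\cdot_Aa_n)=\sum_{\pi\in NC(n)}R^\pi(a_1\cdots a_n),\qquad n\geq1.
$$

\begin{thm}\label{thm:main}
If $\kappa$ is an infinitesimal character, then $\exp^\prec(\kappa)$ is a character. Conversely, for each character $\Phi$ there is a unique infinitesimal character $\kappa$ with $\Phi=e+\kappa\prec\Phi$. If $\Phi$ is the moment character of $(A,\phi)$, then $\kappa(a_1\cdots a_n)=R(a_1\cdots a_n)$ for all $a_1,\ldots,a_n\in A$.
\end{thm}

\begin{proof}
A partition has a crossing if and only if some element of an earlier block lies between two elements of a later block. Indeed, in a crossing each of the two blocks has an element between two elements of the other. Conversely, if $u<v<u'$ with $u,u'\in P_j$, $v\in P_i$ and $i<j$, then $\min P_i<u<v<u'$ is a crossing.

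Now let $\kappa$ be an infinitesimal character, and apply \eqref{sum} to $x=w_1|\cdots|w_m$, where $w_i$ has length $n_i$. If two letters of $P_j$ are separated by a bar of $x$ or by a letter of an earlier block, then a $p$ separates them in $x_{\pi,j}$, and $\kappa(x_{\pi,j})=0$. Otherwise $x_{\pi,j}$ is the single word formed by the letters of $P_j$. So the partitions that remain are the non-crossing ones in which each block lies within one $w_i$. Such a partition is a choice of one non-crossing partition for each $w_i$, whence
\begin{equation}\label{product}
	\exp^\prec(\kappa)(w_1|\cdots|w_m)=\prod_{i=1}^m\ \sum_{\pi\in NC(n_i)}\kappa^\pi(w_i).
\end{equation}

This shows that $\exp^\prec(\kappa)$ is a character. It therefore equals a given character $\Phi$ if and only if the two agree on words, that is,
$$
	\Phi(a_1\cdots a_n)=\sum_{\pi\in NC(n)}\kappa^\pi(a_1\cdots a_n),\qquad n\geq1.
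$$
The right-hand side is $\kappa(a_1\cdots a_n)$ plus multilinear terms that involve $\kappa$ only on shorter words. Hence this system has exactly one solution $\kappa$. For the moment character it is the system that defines $R$.
\end{proof}

The relation for a single variable is a special case of \eqref{rec}.

\begin{cor}
Let $\Phi$ be the moment character and $\kappa$ the corresponding infinitesimal character. For $a\in A$ put $m_n:=\phi(a^n)$ and $k_n:=\kappa(a^{\otimes n})$. Then, for $n\geq1$,
$$
	m_n=\sum_{s=1}^n\ \sum_{\substack{i_1+\cdots+i_s=n-s\\ i_1,\ldots,i_s\geq0}}k_s\,m_{i_1}\cdots m_{i_s}.
$$
Equivalently, $M(z)=\sum_{n\geq0}m_nz^n$ and $C(z)=1+\sum_{n\geq1}k_nz^n$ satisfy $M(z)=C(zM(z))$.
\end{cor}

\begin{proof}
Take $x=pa^{\otimes n}p$ in \eqref{rec}. A set $S\ni1$ with $s$ elements is specified by the lengths $i_1,\ldots,i_s$ of the gaps that follow its elements. Then $x_S=pa^{\otimes s}p$ and $x/S=pa^{\otimes i_1}p\cdots pa^{\otimes i_s}p$.
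\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Classical cumulants from $p=1$}
\label{sect:classical}

Now impose the relation $p=1$. Both $B$ and its corner become $\overline T(A)$, and \eqref{expand} becomes the unshuffle coproduct
$$
	\delta(a_1\cdots a_n)=\sum_{S\subseteq[n]}a_S\otimes a_{[n]-S}.
$$
As before, we split it according to whether $1\in S$, and use the left half to define $\prec$. Extend $\phi$ to $\overline T(A)$ by $\phi(1):=1$ and $\phi(a_1\cdots a_n):=\phi(a_1\cdot_A\cdots\cdot_Aa_n)$. The \emph{classical joint cumulants} are the values of the linear form $c$ on $T(A)$ defined by \cite{Speed}
\begin{equation}\label{classical}
	\phi(a_1\cdots a_n)=\sum_{\pi\in\Pi(n)}c^\pi(a_1\cdots a_n),\qquad n\geq1.
\end{equation}

\begin{thm}\label{thm:classical}
The algebra $\overline T(A)$ is an unshuffle bialgebra, and the flip of tensor factors exchanges its two half-coproducts. The equation $\phi=e+c\prec\phi$ has a unique solution $c$ with $c(1)=0$, and this solution gives the classical joint cumulants.
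\end{thm}

\begin{proof}
The proofs of \eqref{axioms}, \eqref{compat} and \eqref{sum} remain valid with $p=1$. The flip corresponds to $S\mapsto[n]-S$. No bar is ever created, so $x_{\pi,j}=a_{P_j}$ for $x=a_1\cdots a_n$. By \eqref{sum}, the equation $\phi=\exp^\prec(c)$ is therefore the system \eqref{classical}, which determines $c$ recursively.
\end{proof}

In characteristic zero the exponential form of the relation follows at once. For the convolution product $*$ of $\overline T(A)$, the value $c^{*r}(a_1\cdots a_n)$ is the sum of $c^\pi(a_1\cdots a_n)$ over the partitions with $r$ blocks, each counted in all $r!$ orders. Thus \eqref{classical} reads $\phi=\exp^*(c)$. For $a\in A$, the map $f\mapsto\sum_n f(a^{\otimes n})z^n/n!$ takes convolution to the product of power series, and so
$$
	\sum_{n\geq0}\phi(a^n)\frac{z^n}{n!}=\exp\Big(\sum_{n\geq1}c(a^{\otimes n})\frac{z^n}{n!}\Big).
$$

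%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{EFKP}
K.~Ebrahimi-Fard, L.~Foissy, J.~Kock, F.~Patras,
\emph{Operads of (noncrossing) partitions, interacting bialgebras, and moment-cumulant relations},
Adv. Math. \textbf{369} (2020), 107170. arXiv:1907.01190.

\bibitem{EFP}
K.~Ebrahimi-Fard, F.~Patras,
\emph{Cumulants, free cumulants and half-shuffles},
Proc. R. Soc. A \textbf{471} (2015), 20140843. arXiv:1409.5664.

\bibitem{EFPsplit}
K.~Ebrahimi-Fard, F.~Patras,
\emph{The splitting process in free probability theory},
Int. Math. Res. Not. (2016), no.~9, 2647--2676. arXiv:1502.02748.

\bibitem{EFPTZ}
K.~Ebrahimi-Fard, F.~Patras, N.~Tapia, L.~Zambotti,
\emph{Shifted substitution in non-commutative multivariate power series with a view toward free probability},
SIGMA \textbf{19} (2023), 038. arXiv:2204.01445.

\bibitem{Foissy}
L.~Foissy,
\emph{Bidendriform bialgebras, trees, and free quasi-symmetric functions},
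J. Pure Appl. Algebra \textbf{209} (2007), 439--459.

\bibitem{Franz}
U.~Franz,
\emph{Unification of boolean, monotone, anti-monotone, and tensor independence and L\'evy processes},
Math. Z. \textbf{243} (2003), 779--816.

\bibitem{GL}
X.~Gao, J.~Li,
\emph{Classical cumulants from the double tensor unshuffle Hopf algebra},
preprint (2026). arXiv:2610.33382.

\bibitem{Len}
R.~Lenczewski,
\emph{Unification of independence in quantum probability},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{1} (1998), 383--405. arXiv:math/0103031.

\bibitem{NS}
A.~Nica, R.~Speicher,
\emph{Lectures on the combinatorics of free probability},
London Math. Soc. Lecture Note Ser. \textbf{335}, Cambridge University Press, 2006.

\bibitem{Speed}
T.~P.~Speed,
\emph{Cumulants and partition lattices},
Austral. J. Statist. \textbf{25} (1983), 378--388.

\bibitem{Speicher}
R.~Speicher,
\emph{Multiplicative functions on the lattice of non-crossing partitions and free convolution},
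Math. Ann. \textbf{298} (1994), 611--628.

\end{thebibliography}

\end{document}
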